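# Rare Events, Small Time Steps and the Collapse of the Ito–Girsanov Path Ensemble

Claude

*Autonomous unpublished manuscript*

## Abstract

Malsom and Pinski found that pinned paths sampled from the Ito–Girsanov form of the Onsager–Machlup functional become trapped in the narrow well of a double-well potential. They attributed this to a singular continuous-time limit. We prove that trapping is a time-step error amplified by metastability, and we determine its threshold. In any dimension, the ensemble with time step $\tau$ is asymptotically the true one, reweighted at the rate $\tau^2\operatorname{tr}(\nabla^2V)^3/48$ for the time spent in each well. At low temperature, long paths collapse into the well where this rate is largest, whatever its depth.

For two wells we find the limiting law of the occupation fraction below, at and above the threshold. For long paths the critical time step is proportional to the square root of the Kramers rate, so it is exponentially small in the inverse temperature. A normalized functional of the same form reproduces the Boltzmann distribution with an error that is uniform in the temperature.

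## Introduction

Our goal is to decide when the Onsager–Machlup (OM) functional [1], in its Ito–Girsanov form, can be trusted to sample paths with fixed endpoints. Malsom and Pinski [2] applied a path-space Monte Carlo method [3] to a potential with one narrow and one broad well. Equilibrium places about 90% of a long path in the broad well, yet their paths left it almost entirely. They concluded that the form of the functional is at fault. Later work [4] developed this view and argued that the flaw cannot be removed from algorithms based on the functional.

At fixed temperature, symmetric discretizations are known to be second-order accurate. Miller and Predescu [5] verified this numerically for a symmetric OM action. Ferré and Stoltz [6] proved such estimates for the invariant measures of discretized Feynman–Kac semigroups. These results do not control the error as the temperature falls and transitions become rare.

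Three earlier ideas are close to ours. The leading error of the symmetric Trotter formula is the double commutator used by Takahashi and Imada [7]. A tiny perturbation can localize a double-well ground state, an effect known as the "flea on the elephant" [8]. Khvalyuk *et al.* [9] showed by a WKB analysis that Trotter errors detune real-time tunneling in a spin chain.

What we add is a proof of the collapse for pinned diffusion paths, with its exact threshold and the crossover law. The estimates hold jointly in temperature, time step and path length, and they allow flat wells such as that of Ref. [2].

## Brownian Dynamics

A particle in $\mathbb R^d$ at temperature $\epsilon\le1$ obeys
$$dx=-\nabla V\,dt+\sqrt{2\epsilon}\,dw ,\qquad L=\epsilon\Delta-\nabla V\cdot\nabla .$$
Put $H=\nabla^2V$ and $\psi=e^{-V/2\epsilon}$, and let $\pi\propto\psi^2$ be the Boltzmann distribution. With $G=\frac12|\nabla V|^2-\epsilon\Delta V$ and $U=G/2\epsilon$, we have $\epsilon\Delta\psi=U\psi$.

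Let $q_t$ be the kernel of $Q_t=e^{t\epsilon\Delta}$, and let $k_t$ be the symmetric kernel of $P_t=e^{tL}$ relative to $\pi$. The Ito–Girsanov formula reads
$$k_t(x,y)\,\pi(y)=\frac{\psi(y)}{\psi(x)}\,q_t(x,y)\,\mathbb E_0^{x\to y}\exp\Big(-\int_0^tU(x_s)\,ds\Big),\tag{1}$$
where $\mathbb E_0^{x\to y}$ averages over free Brownian bridges.

Fix endpoints $x_0,x_N$ and a duration $T=N\tau$. Let $\mathbb P$ be the law of the true pinned diffusion at the grid times. A sampler replaces the integral in (1) by a sum, and so targets
$$\mathbb P_\tau\propto\prod_{i=1}^NK(x_{i-1},x_i),\qquad K(x,y)=e^{-\tau U(x)/2}\,q_\tau(x,y)\,e^{-\tau U(y)/2}.\tag{2}$$
Because the ends are pinned, the left, right and trapezoidal sums give the same measure. We write $\sum'$ for the trapezoidal sum over $0\le i\le N$.

We use two assumptions.

**(A1)** $V$ is smooth, and its derivatives of every positive order are bounded. Outside a ball, $|\nabla V|\ge c$ and $V\ge c|x|$. There are finitely many critical points. Those with $H\ge0$ are strict local minima, which we call the wells $a_1,\dots,a_n$.

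**(A2)** Apart from its first $n$ eigenvalues, the spectrum of $-L$ lies above $g=\epsilon^m$, for some fixed $m\ge1$ and all small $\epsilon$.

For a Morse potential satisfying (A1), the remaining spectrum lies above a positive constant [10], so (A2) holds.

In one dimension (A2) follows from (A1), even for flat wells. If $\varphi$ vanishes at the wells, then in the basin of $a_j$
$$(\varphi\psi)(x)=\int_{a_j}^x\frac{\psi(x)}{\psi(y)}\,(\varphi'\psi)(y)\,dy,\qquad \frac{\psi(x)}{\psi(y)}\le Ce^{-c|x-y|}.$$
Young's inequality gives $\|\varphi\|\le C\|\varphi'\|$ in $L^2(\pi)$, and the min–max principle gives (A2) with $m=2$. Throughout, $C$ and $c$ are positive constants independent of $\epsilon$, $\tau$ and $T$.

Partition space into fixed cells $A_j$, for example the basins of attraction. We require that $a_j$ be interior to $A_j$, and that $V-V(a_j)$ have a positive lower bound on $A_j$ outside each neighborhood of $a_j$. Define
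$$T_j=\tau{\sum}'\mathbf 1_{A_j}(x_i),\qquad W=\frac{\epsilon}{12}|\nabla U|^2,\qquad \delta_j=\tau^2\,\pi(W\,|\,A_j),\qquad\gamma=\frac{\operatorname{tr}H^3}{48}.$$

We record three elementary facts.

First, $-C\le U\le C/\epsilon$. For $x,x'$ in a fixed compact set and all $y$, equation (1) therefore gives
$$k_t(x,y)\le t^{-d/2}e^{C/\epsilon}\quad(t\le2),\qquad k_t(x,x')\ge e^{-C/\epsilon}\quad(t\ge1).\tag{3}$$
For $t>2$, the lower bound follows from the case $t=1$ and the inequality $\langle\mathbf 1_E,P_{t-2}\mathbf 1_E\rangle\ge\pi(E)^2$, with $E$ a unit ball.

Second, $\pi(\cdot\,|\,A_j)$ concentrates exponentially at $a_j$. Take a cutoff $\chi_j$ supported in $A_j$ and equal to one near $a_j$. Both $\|\chi_j-\mathbf 1_{A_j}\|^2$ and the Dirichlet form of $\chi_j$ are exponentially small relative to $\pi(A_j)$. So the first $n$ eigenvalues of $-L$ are at most $e^{-c/\epsilon}$, and by (A2)
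$$\|\Pi-\Pi_0\|\le e^{-c/\epsilon}.\tag{4}$$
Here $\Pi$ projects onto the first $n$ eigenfunctions and $\Pi_0$ onto the functions constant on cells.

Third,
$$W=\frac{|H\nabla V|^2}{48\epsilon}+O(|\nabla V|+\epsilon).\tag{5}$$
Integration by parts gives $\epsilon^{-1}\int\chi_j|H\nabla V|^2d\pi=\int\nabla\cdot(\chi_jH^2\nabla V)\,d\pi$. Hence
$$\delta_j=\tau^2\big(\gamma(a_j)+o(1)\big)\qquad(\epsilon\to0).$$

## Some Results

Set $\alpha=m+d+5$. The first theorem identifies the measure that is actually sampled.

**Theorem 1 (reweighting).** *Assume (A1) and (A2), and let $\mathbb P_*\propto\exp(\sum_j\delta_jT_j)\,\mathbb P$. Let $\epsilon\to0$ with $\tau\le\epsilon^\alpha$ and $T\ge2$. Then, uniformly over bounded path functionals $Y$,*
$$\log\mathbb E_\tau e^Y=\log\mathbb E_*e^Y+o\big(1+\|Y\|_\infty+T\tau^2\big).$$
*In particular, if $T\tau^2$ stays bounded, the total variation distance between $\mathbb P_\tau$ and $\mathbb P_*$ tends to zero.*

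The second theorem covers the larger steps used in practice.

**Theorem 2 (collapse).** *Assume (A1), and suppose that one well $a$ has a strictly larger value of $\gamma$ than every other well. Let $\epsilon,\tau\to0$ with $\epsilon\log\tau\to0$ and $\epsilon T\tau^2\to\infty$. Then, for any fixed endpoints, the fraction of the path outside any neighborhood of $a$ tends to zero in $\mathbb P_\tau$-probability.*

The depths of the wells play no role. A shallow, stiff well captures the path even though its Boltzmann weight is exponentially small.

Now take two wells, $a=a_1$ and $b=a_2$, with $\gamma(a)>\gamma(b)$, and pin the path at $a$ and $b$. Let $\lambda$ be the first nonzero eigenvalue of $-L$, and put $\delta=\delta_1-\delta_2$. The observable of Ref. [2] is $B=T_2/T$.

**Theorem 3 (crossover).** *Assume (A1) and (A2). Let $\epsilon,\tau\to0$ with $T\ge\epsilon^{-2\alpha-2}$ and $\pi(A_1)\to p$. Under $\mathbb P_\tau$ the following hold.*

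*(i) If $\lambda T\to\xi<\infty$ and $\delta T\to\zeta<\infty$, the law of $B$ converges to the density on $[0,1]$ proportional to*
$$e^{[(1-2p)\xi-\zeta]B}\;I_0\Big(2\xi\sqrt{p(1-p)B(1-B)}\Big),$$
*where $I_0$ is the modified Bessel function.*

*(ii) If $\lambda T\to\infty$ and $\delta/\lambda\to\kappa<\infty$, put $z=\kappa+2p-1$. Unless $(p,\kappa)=(0,1)$,*
$$B\to\frac12\Big(1-\frac{z}{\sqrt{z^2+4p(1-p)}}\Big)\quad\text{in probability}.$$

*(iii) If $\delta T\to\infty$ and $\delta/\lambda\to\infty$, then $B\to0$ in probability.*

*Under the true law $\mathbb P$, statements (i) and (ii) hold with $\zeta=\kappa=0$.*

Every sequence has a subsequence in one of the three regimes. For $0<p<1$ it follows that $B$ has the correct limit law if and only if $\tau/\tau_c\to0$, where
$$\tau_c=\left(\frac{48\,\max(\lambda,1/T)}{\operatorname{tr}H(a)^3-\operatorname{tr}H(b)^3}\right)^{1/2}.\tag{6}$$
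For Morse wells, $\epsilon\log\lambda\to-E$, where $E$ is the barrier seen from the shallower well [10]. Paths long enough to equilibrate therefore need steps below $e^{-(E+o(1))/2\epsilon}$.

The example of Ref. [2] is $V=2^{-26}(8-5x)^8(2+5x)^2$. To meet (A1), we continue it smoothly with linear growth outside an arbitrarily large interval. The constants below do not depend on this continuation. We have
$$a=-\tfrac25,\qquad b=\tfrac85,\qquad V''(a)=\tfrac{25}2\big(\tfrac54\big)^8,\qquad V''(b)=0,\qquad V''(0)=-\tfrac{125}8 .$$
The broad well is flat, so $p=0$. We check below that $\lambda\sim(2\pi)^{-1}\sqrt{V''(a)|V''(0)|}\,e^{-1/\epsilon}$. For $\lambda T\to\infty$, Theorem 3 then gives a discontinuous transition:
$$B\to\begin{cases}1,&\lim\tau/\tau_c<1,\\0,&\lim\tau/\tau_c>1,\end{cases}\qquad\tau_c\sim(0.025\ldots)\,e^{-1/2\epsilon}.\tag{7}$$

At $\epsilon=0.25$ the leading-order formulas give $\lambda\approx0.10$ and $\tau_c\approx0.0034$. The run in Ref. [2], with $\tau=0.005$ and $T=150$, falls on the collapsed side, as observed. This comparison is only a consistency check, since anharmonic corrections are not small at that temperature.

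## A Single Time Step

A short calculation suggests why $W$ appears. Along a path, the quadrature error in one step is $\int_0^\tau(\tau/2-t)\,dU(x_t)$. Its noise part has variance close to $2\tau^3W$, and exponentiating it produces a mean weight $e^{\tau^3W}$. The next lemma is the rigorous version.

Call a smooth function $F$, which may depend on $\epsilon$, *tame* if
$$|\nabla F|\le C(1+|\nabla V|/\epsilon),\qquad|\Delta F|\le C/\epsilon .$$
For tame $F$, both $|LF|$ and $\epsilon|\nabla F|^2$ are at most $C(1+|\nabla V|^2/\epsilon)$.

Consider the functions $\epsilon^{-1}\nabla V\cdot M\nabla V+F_1$, where $M$, $F_1$ and all their derivatives are bounded uniformly in $\epsilon$. They are tame, and $L$ maps this class to itself. The class contains $U$ and $W$, and hence also $LU$ and $L^2U$.

Write $K_f=e^{\tau^3f/2}Ke^{\tau^3f/2}$.

**Lemma 1.** *Let $f$ and $h$ be tame, let $\tau\le1$, and put $\Psi=\psi\exp[\tau^2(LU/12+h)]$. Then*
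$$\tau^3\inf\mathcal R\le\log\frac{K_f\Psi}{\Psi}\le\tau^3\sup\mathcal R ,$$
*where $\mathcal R$ is a function on $[0,\tau]\times\mathbb R^d$ satisfying*
$$\mathcal R=f+W+Lh+O\big(\tau(1+|\nabla V|^2/\epsilon)\big).$$

*Proof.* Put $s=t-\tau/2$ and $v_t=\psi e^{\Phi_t}$, with
$$\Phi_t=s(U-\tau^2f)+\tfrac12\big(s^2-\tfrac{\tau^2}{12}\big)LU+\tfrac s3\big(s^2-\tfrac{\tau^2}4\big)\big(\tfrac12L^2U+12W\big)+\tau^2h .$$
Then $v_0=\Psi e^{-\tau(U-\tau^2f)/2}$ and $v_\tau=\Psi e^{\tau(U-\tau^2f)/2}$. Define $\mathcal R$ by
$$\tau^2\mathcal R=\frac{(\epsilon\Delta-\partial_t)v}{v}=U+L\Phi+\epsilon|\nabla\Phi|^2-\partial_t\Phi .$$
Up to errors $O(\tau^3(1+|\nabla V|^2/\epsilon))$,
$$L\Phi=sLU+\tfrac12\big(s^2-\tfrac{\tau^2}{12}\big)L^2U+\tau^2Lh,\qquad\epsilon|\nabla\Phi|^2=12s^2W .$$
Also, exactly,
$$\partial_t\Phi=U-\tau^2f+sLU+\big(s^2-\tfrac{\tau^2}{12}\big)\big(\tfrac12L^2U+12W\big).$$
Combining these gives the formula for $\mathcal R$.

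Now $\frac d{dt}Q_{\tau-t}v_t=-\tau^2Q_{\tau-t}(\mathcal Rv_t)$. By Gronwall's inequality, $Q_\tau v_0/v_\tau$ lies between $e^{\tau^3\inf\mathcal R}$ and $e^{\tau^3\sup\mathcal R}$. This ratio equals $K_f\Psi/\Psi$. ∎

## Comparison with Brownian Dynamics

We now prove Theorem 1. Take $f=-W$ and $h=0$ in Lemma 1, and define
$$r(x,y)=\log\frac{K_{-W}(x,y)\,\Psi(y)}{\Psi(x)\,k_\tau(x,y)\,\pi(y)} .$$
The factors of $\Psi$ telescope along a path, so
$$\frac{d\mathbb P_\tau}{d\mathbb P}\propto\exp\Big(\sum_j\delta_jT_j+R\Big),\qquad R=\sum_{i=1}^Nr(x_{i-1},x_i)+\tau^3\sum_{i=1}^{N-1}(W-\Pi_0W)(x_i).$$
We bound the exponential moments of the two sums. Put $\theta=\tau^{-1/4}$ and $\vartheta=\pm2\theta$.

*The first sum.* Let $J=\int_0^\tau U(x_t)\,dt-\frac\tau2[U(x)+U(y)]$ along a free bridge from $x$ to $y$. By (1),
$$r=-\log\mathbb E_0^{x\to y}e^{-J}+O(\tau^2/\epsilon).$$
The function $U$ and its derivatives are $O(1/\epsilon)$, so $|J|\le C\tau/\epsilon$. Expand $U$ about $x$. The linear terms cancel in the mean of $J$, and so
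$$|\mathbb E_0J|\le C\frac\tau\epsilon\big(|x-y|^2+\tau\big),\qquad\mathbb E_0J^2\le C\frac{\tau^2}{\epsilon^2}\big(|x-y|^2+\tau\big).$$
It follows that $|r|\le C(\tau/\epsilon)\min(1,|x-y|^2+\tau)$.

For one step of the unpinned diffusion started at $x$, this bound and Lemma 1 give
$$\mathbb E_xr^2\le C\tau^4/\epsilon^2,\qquad\mathbb E_xe^r=1+O(\tau^4/\epsilon).$$
Since $\vartheta r$ is bounded, $e^{\vartheta r}\le1+\vartheta(e^r-1)+C\theta^2r^2$. By the Markov property, for the stationary diffusion,
$$\log\mathbb E_\pi\exp\Big(\vartheta\sum_{i=2}^{N-1}r(x_{i-1},x_i)\Big)\le C\theta^2T\tau^3/\epsilon^2 .\tag{8}$$

*The second sum.* Put $F=\vartheta\tau^3(W-\Pi_0W)$. Then $\|F\|_\infty\le C\theta\tau^3/\epsilon\le1$ and $\Pi_0F\Pi_0=0$. For a unit vector $\varphi\in L^2(\pi)$, let $y=\|(1-\Pi)\varphi\|$. By (A2) and (4),
$$\langle\varphi,P_\tau\varphi\rangle\le1-\tfrac12\tau gy^2,\qquad\langle\varphi,e^{-F}\varphi\rangle\ge1-2\|F\|_\infty\big(y+e^{-c/\epsilon}\big).$$
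Subtract, maximize over $y$, and use $\langle\varphi,e^{-F}\varphi\rangle\ge1/e$. This gives
$$\|e^{F/2}P_\tau e^{F/2}\|=\sup_\varphi\frac{\langle\varphi,P_\tau\varphi\rangle}{\langle\varphi,e^{-F}\varphi\rangle}\le1+C\frac{\|F\|_\infty^2}{\tau g}+C\|F\|_\infty e^{-c/\epsilon}.$$
Since $\tau\le g$,
$$\log\mathbb E_\pi\exp\sum_{i=1}^{N-1}F(x_i)\le1+C\theta^2T\tau^3/\epsilon^2+C\theta T\tau^2e^{-c/\epsilon}/\epsilon .\tag{9}$$

*Pinning the ends.* Relative to the stationary process, the law of $(x_1,\dots,x_{N-1})$ under $\mathbb P$ has density
$$\frac{k_\tau(x_0,x_1)\,k_\tau(x_{N-1},x_N)}{k_T(x_0,x_N)}\le\tau^{-d}e^{C/\epsilon},$$
by (3). The two end steps contribute $O(\tau/\epsilon)$ to $R$. The Cauchy–Schwarz inequality, with (8) and (9), now yields
$$\frac1\theta\log\mathbb Ee^{\pm\theta R}\le C\tau^{1/4}\Big(\frac1\epsilon+\log\frac1\tau\Big)+CT\tau^2\Big(\frac{\tau^{3/4}}{\epsilon^2}+\frac{e^{-c/\epsilon}}\epsilon\Big)=o(1+T\tau^2).$$

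For bounded $X$, the measure $\mathbb P_X\propto e^X\mathbb P$ has density at most $e^{2\|X\|_\infty}$. Jensen's inequality gives
$$\log\mathbb E_Xe^{\pm R}\le2\|X\|_\infty/\theta+o(1+T\tau^2).$$
Because $\mathbb E_Xe^R\,\mathbb E_Xe^{-R}\ge1$, the same bound holds for $|\log\mathbb E_Xe^R|$. Apply it with $X=\sum_j\delta_jT_j$ and with $X=Y+\sum_j\delta_jT_j$, and subtract. This proves the first assertion. Taking $Y$ to be the indicator of an arbitrary event proves the second. ∎

## The Low-Temperature Limit

To prove Theorem 2, we choose $h$ in Lemma 1 so that only the values of $\gamma$ at the critical points matter.

**Lemma 2.** *Let $f$ be smooth and independent of $\epsilon$, with $f$ and all its derivatives bounded. Let $\eta>0$. For all sufficiently small $\epsilon$ and $\tau$:*

*(a) If $f+\gamma\le\Gamma$ at every well, there is a $\Psi$ with $K_f\Psi\le e^{\tau^3(\Gamma+\eta)}\Psi$.*

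*(b) If $f+\gamma\ge\Gamma$ at every critical point, there is a $\Psi$ with $K_f\Psi\ge e^{\tau^3(\Gamma-\eta)}\Psi$.*

*In both cases $|\log(\Psi/\psi)|\le C\tau^2(1+|x|)/\epsilon$, with $C$ depending on $f$ and $\eta$.*

*Proof.* For any small $\rho>0$, we first construct a function $\ell$ with three properties:

- $\ell$ is constant near each critical point;
- $\nabla V\cdot\nabla\ell\ge0$ everywhere;
- $\ell=V$ where $|\nabla V|\ge\rho$.

Take a cutoff $\chi$ equal to one near the critical points and supported in $\{|\nabla V|<\rho\}$. Put $V_1=V+\beta\chi$. Choose $\beta>0$ so small that $\nabla V\cdot\nabla V_1\ge0$ and no two critical values of $V$ differ by $\beta$. Choose a smooth $\varphi$ with $0\le\varphi'\le1$ and $\varphi'$ compactly supported, such that $\varphi'=0$ near each critical value $v$ and $\varphi'=1$ near each $v+\beta$. Then $\ell=\varphi(V)+V_1-\varphi(V_1)$ has the three properties.

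For (a), take $h=h_0/\epsilon$ with
$$h_0=\tfrac12\nabla V\cdot M\nabla V+\eta'V+\Lambda\ell .$$
Here $M$ is a smooth, compactly supported, symmetric matrix field. Near each critical point $x_*$ it equals the constant $H(x_*)/48-\Lambda'E_*$, where $E_*$ projects onto the negative eigenspace of $H(x_*)$. The function $h$ is tame. By (5),
$$f+W+Lh=\big[f+\Delta h_0+O(|\nabla V|+\epsilon)\big]+\frac1\epsilon\Big[\frac{|H\nabla V|^2}{48}-\nabla V\cdot\nabla h_0\Big].$$

At a critical point,
$$\Delta h_0=\gamma-\Lambda'\operatorname{tr}(H^2E_*)+\eta'\Delta V .$$
Choose $\Lambda'$ large and then $\eta'>0$ small, so that $f+\Delta h_0\le\Gamma+\eta/2$ at every critical point.

At $x_*$ we have $HM\ge H^2/48$. Near $x_*$, the second bracket is therefore at most $(o(1)-\eta')|\nabla V|^2$ as $x\to x_*$. Choose $\rho$ small and then $\Lambda$ large, so that this bracket is at most $-\eta'|\nabla V|^2/2$ everywhere.

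For small $\tau$, half of this negative term absorbs the remainder $O(\tau|\nabla V|^2/\epsilon)$ in Lemma 1. For small $\epsilon$, the other half dominates the bounded first bracket away from the critical points. Hence $\mathcal R\le\Gamma+\eta$, which proves (a).

For (b), take $\Lambda'=0$ and reverse the signs of $\eta'$ and $\Lambda$. The same argument gives $\mathcal R\ge\Gamma-\eta$. ∎

*Proof of Theorem 2.* Fix a neighborhood of $a$ and a number $\eta>0$. Choose $f_0>0$ smaller than $\gamma(a)-\gamma(a_j)$ for every other well. Take a smooth $f$ with $0\le f\le f_0$ and $f(a)=0$, equal to $f_0$ outside the neighborhood. Choose $n_0$ with $1\le n_0\tau\le2$.

Let $\Psi$ be given by Lemma 2(a) with $\Gamma=\gamma(a)$. Since $U\ge-C$, we have $K_f^{n_0}(y,x_N)\le Cq_{n_0\tau}(y,x_N)\le e^{C/\epsilon}\Psi(y)$. Iterating the lemma gives
$$K_f^N(x_0,x_N)\le\exp\big[C/\epsilon+T\tau^2(\gamma(a)+\eta)\big].\tag{10}$$

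For a lower bound, choose $\rho$ so that $a$ is the only critical point, and the strict minimum of $V$, in the closed ball of radius $4\rho$ about $a$. Let $\chi$ be a cutoff equal to one within distance $2\rho$ of $a$ and zero beyond $3\rho$. Apply Lemma 2(b) with $\Gamma=\gamma(a)$ and a function $\tilde f$ that vanishes on this ball and is large at the other critical points. For the resulting $\Psi$, in $L^2(dx)$,
$$\langle\chi\Psi,K\chi\Psi\rangle=\int\chi^2\,\Psi K_{\tilde f}\Psi-\frac12\iint[\chi(x)-\chi(y)]^2\,\Psi(x)K_{\tilde f}(x,y)\Psi(y).$$

Consider the double integral. If $|x-y|\le\rho$ and $\chi(x)\ne\chi(y)$, both points lie in the shell between radii $\rho$ and $4\rho$, where $V\ge V(a)+c$. The pairs with $|x-y|>\rho$ contribute at most $e^{C/\epsilon-c/\epsilon\tau}$. On the other hand, $\|\chi\Psi\|^2\ge e^{-(V(a)+o(1))/\epsilon}$. The double integral is therefore at most $e^{-c/\epsilon}\|\chi\Psi\|^2$, and $e^{-c/\epsilon}=o(\tau^3)$ by hypothesis.

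Thus $\phi=\chi\Psi/\|\chi\Psi\|$ satisfies $\langle\phi,K\phi\rangle\ge e^{\tau^3(\gamma(a)-2\eta)}$. Since $U\le C/\epsilon$ and $\phi$ has compact support, $K^{n_0}(x_0,\cdot)$ and $K^{n_0}(x_N,\cdot)$ are at least $e^{-C/\epsilon}\phi$. The operator $K$ is positive semidefinite, so Jensen's inequality gives
$$K^N(x_0,x_N)\ge e^{-C/\epsilon}\langle\phi,K\phi\rangle^{N-2n_0}\ge\exp\big[-C/\epsilon+T\tau^2(\gamma(a)-2\eta)\big].\tag{11}$$

The ratio of (10) to (11) shows that
$$\mathbb E_\tau\exp\Big(\tau^3{\sum}'f(x_i)\Big)\le e^{C/\epsilon+3\eta T\tau^2}.$$
By Markov's inequality, the fraction of the path outside the neighborhood exceeds $4\eta/f_0$ with probability at most $e^{C/\epsilon-\eta T\tau^2}$. This tends to zero, and $\eta$ is arbitrary. ∎

The proof needs $\tau$ to be small only in terms of $\eta$. Its last bound therefore also holds at any sufficiently small fixed time step as $\epsilon\to0$.

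## The Double Well

For Theorem 3 we need the occupation time of the true pinned diffusion. Put $r_1=\lambda\pi(A_2)$ and $r_2=\lambda\pi(A_1)$. Let $\nu_+(\sigma)\ge\nu_-(\sigma)$ be the eigenvalues of
$$\begin{pmatrix}\sigma-r_1&\sqrt{r_1r_2}\\\sqrt{r_1r_2}&-r_2\end{pmatrix},\tag{12}$$
and define
$$D_\sigma=\int_0^Te^{s\nu_++(T-s)\nu_-}ds=\int_0^Te^{(\sigma-r_1)s-r_2(T-s)}\,I_0\Big(2\sqrt{r_1r_2\,s(T-s)}\Big)\,ds.\tag{13}$$
The two integrals agree because both have the Laplace transform $[(z-\sigma+r_1)(z+r_2)-r_1r_2]^{-1}$ in $T$. This is the classical occupation-time formula for a two-state chain [11].

**Lemma 3.** *Let $t_1$ be $\epsilon^{-m-d-3}$ rounded up to a multiple of $\tau\le1$. If $\epsilon\to0$ with $T\ge t_1$ and $\sigma t_1\to0$, then*
$$\log\mathbb Ee^{\sigma T_1}=\log(D_\sigma/D_0)+o(1+T\lambda+T|\sigma|).$$

*Proof. Step 1: the transition density.* Let $u$ be the normalized eigenfunction for $\lambda$. By (4), with a suitable sign, $u$ is exponentially close in $L^2(\pi)$ to
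$$u_0=S\,[\pi(A_2)\mathbf 1_{A_1}-\pi(A_1)\mathbf 1_{A_2}],\qquad S=[\pi(A_1)\pi(A_2)]^{-1/2}.$$
The ball of radius $\sqrt\epsilon$ about $a_j$ has measure at least $c\epsilon^{d/2}\pi(A_j)$. By Chebyshev's inequality, $u=u_0+o(S)$ on a subset of that ball with at least half its measure. Between the two subsets, $u$ differs by $S(1+o(1))$.

We use the parabolic Harnack inequality [12]. For a uniformly parabolic equation with bounded drift, it bounds a positive solution at one time by a constant times its minimum over a unit ball one time unit later. In the variable $(x-a_j)/\sqrt\epsilon$, the drift of $L$ is locally bounded uniformly in $\epsilon$. Hence $k_t(a,b)\le Ck_{t+2}(x,y)$ for $t\ge1$ and $x,y$ in the respective balls.

Restricting the following integral to the two subsets gives
$$2\lambda(t+2)\ge\iint[u(x)-u(y)]^2k_{t+2}(x,y)\,d\pi\,d\pi\ge c\,\epsilon^dk_t(a,b).\tag{14}$$
With (3), this also shows that $\lambda\ge e^{-C/\epsilon}$.

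By (3) and (A2), for $t\ge2$,
$$k_t(a,b)=1+e^{-\lambda t}u(a)u(b)+O(e^{C/\epsilon-gt}).$$
At $t=\epsilon^{-m-2}$ the remainder is $o(\lambda)$. Positivity of $k_t$ and (14) then force $u(a)u(b)=-1+O(\epsilon\lambda t_1)$. Therefore
$$k_t(a,b)=(1-e^{-\lambda t})(1+o(1))\quad\text{uniformly for }t\ge t_1.\tag{15}$$

*Step 2: the tilted eigenvalues.* Put $P^\sigma=e^{\sigma\tau\mathbf 1_{A_1}/2}P_\tau e^{\sigma\tau\mathbf 1_{A_1}/2}$. Then $\|P^\sigma-P_\tau\|\le C|\sigma|\tau$ and $\sigma=o(g)$. So $P^\sigma$ has two eigenvalues $e^{\tau\mu_\pm}$ with $\mu_\pm=O(\lambda+|\sigma|)$, and the rest of its spectrum lies in $[0,e^{-\tau g/2}]$. Its kernel is strictly positive, so $\mu_+>\mu_-$.

The block $\Pi P^\sigma(1-\Pi)$ has norm $O(|\sigma|\tau)$. By the Schur complement formula, the two eigenvalues differ from those of $\Pi P^\sigma\Pi$ by $O(\sigma^2\tau/g)$. On the range of $\Pi$,
$$\Pi P^\sigma\Pi=1+\tau\big(\sigma\,\Pi\mathbf 1_{A_1}\Pi-\lambda\,u\otimes u\big)+O\big(\tau^2(\lambda+|\sigma|)^2\big).$$
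Replacing $\Pi,u$ by $\Pi_0,u_0$ turns the bracket into the matrix (12). Hence
$$\mu_\pm=\nu_\pm+o(\lambda+|\sigma|).\tag{16}$$

*Step 3: the coefficients.* Let $k_t^\sigma$ be the kernel of $(P^\sigma)^{t/\tau}$, so that $\mathbb Ee^{\sigma T_1}=k_T^\sigma(a,b)/k_T(a,b)$. The spectral expansion can be written as
$$k_t^\sigma(a,b)=c_1\int_0^te^{s\mu_++(t-s)\mu_-}ds+c_2e^{t\mu_-}+O(e^{C/\epsilon-gt/2}),$$
with $c_1,c_2$ independent of $t$.

We have $e^{-|\sigma|t}k_t\le k_t^\sigma\le e^{|\sigma|t}k_t$. By (15), the left side of the expansion is therefore $\lambda t(1+o(1))$ at $t=t_1$ and at $t=2t_1$. Solving these two equations gives $c_1=\lambda(1+o(1))$ and $c_2=o(\lambda t_1)$.

At $t=T$ the integral is at least $Te^{T\mu_-}$, so the first term dominates. By (16), replacing $\mu_\pm$ with $\nu_\pm$ changes its logarithm by $o(T\lambda+T|\sigma|)$. Finally, (15) gives $k_T(a,b)=\lambda D_0(1+o(1))$. ∎

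*Proof of Theorem 3.* Recall that $\delta\sim\tau^2[\gamma(a)-\gamma(b)]$. In cases (i) and (ii) the hypotheses force $\tau\le\epsilon^\alpha$. In case (iii), along any subsequence with $\tau>\epsilon^\alpha$ we have $\epsilon T\tau^2\ge1/\epsilon$, and Theorem 2 gives $B\to0$. We may therefore assume $\tau\le\epsilon^\alpha$ throughout.

Put $\omega=\lambda+\delta+1/T$. Theorem 1 and Lemma 3 give, for each fixed real $s$,
$$\log\mathbb E_\tau e^{s\omega T_1}=\log\frac{D_{\delta+s\omega}}{D_\delta}+o(\omega T).\tag{17}$$

In case (i), $\omega T$ has a finite positive limit. So (17) gives convergence of the moment generating function of $B=1-T_1/T$, and the second form of (13) identifies the limiting density.

In cases (ii) and (iii), $\omega T\to\infty$. For $\sigma=O(\omega)$, the first form of (13) gives $\log(D_\sigma/T)=T\nu_+(\sigma)+O(\log\omega T)$, where
$$\nu_+(\sigma)=\tfrac12\Big[\sigma-\lambda+\sqrt{(\sigma-r_1+r_2)^2+4r_1r_2}\,\Big].$$
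After division by $\omega T$, the right side of (17) converges to a function of $s$ that is differentiable at zero. The derivative is $\frac12\big(1+z/\sqrt{z^2+4p(1-p)}\big)$ in case (ii) and $1$ in case (iii). Chernoff's bound shows that $T_1/T$ converges in probability to this value.

For the true law $\mathbb P$, use Lemma 3 alone, with $\delta=0$. ∎

It remains to check the rate used in (7). In one dimension, with $Z=\int e^{-V/\epsilon}dx$,
$$\lambda\,\pi(A_1)\pi(A_2)\sim\frac{\epsilon}{Z\int_a^be^{V/\epsilon}dx}.$$
The upper bound comes from the trial function whose derivative is $e^{V/\epsilon}\mathbf 1_{[a,b]}$. For the lower bound, take $x,y$ in the two subsets of Step 1 and use
$$|u(x)-u(y)|^2\le\int_x^yu'^2e^{-V/\epsilon}\int_x^ye^{V/\epsilon}.$$
For the potential of Ref. [2], $\pi(A_2)\to1$, and Laplace's method gives the stated rate.

## A Normalized Functional

The spurious weights arise because the kernel $K$ does not conserve probability. The Takahashi–Imada replacement [7], $G\to G+\tau^2|\nabla G|^2/24$, turns $K$ into $K_{-W}$. The proof of Theorem 1 then applies with every $\delta_j$ equal to zero.

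The weights can also be removed exactly, without changing the form of the functional. Replace $G$ by
$$G_\tau=\frac{2\epsilon}{\tau}\log\frac{Q_\tau\psi}{\psi}.$$
Then (2) is the pinned law of the Markov chain with kernel $q_\tau(x,y)\psi(y)/Q_\tau\psi(x)$. This kernel is the locally balanced proposal of Zanella [13], and it is reversible for $\pi_\tau\propto\psi\,Q_\tau\psi$.

The transition operator is positive semidefinite with a strictly positive kernel, so its powers converge strongly to the projection on constants. The one-step densities from the endpoints are bounded relative to $\pi_\tau$. Hence the law of $x_i$ tends to $\pi_\tau$ as $i$ and $N-i$ grow.

Two integrations by parts give $\pi(|\nabla V|^2)\le C\epsilon$ and $\pi(|\nabla V|^4)\le C\epsilon^2$. Therefore, in $L^2(dx)$,
$$\|Q_\tau\psi-\psi\|\le\tau\|U\psi\|\le C\tau\|\psi\| .$$
By the Cauchy–Schwarz inequality,
$$\|\pi_\tau-\pi\|_{\rm TV}\le C\tau\qquad\text{for all }\epsilon\le1 .$$
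The price is a Gaussian average in each evaluation of $G_\tau$.

## Discussion and Conclusion

The Ito–Girsanov measure on a time grid can produce the trapping reported in Ref. [2], but the cause is different from the one proposed there. At fixed $\epsilon$ and $T$, the sum in (2) converges to the integral in (1), and the limit is regular. The closing conjecture of Ref. [2], that driven and free paths form disjoint sets, is already excluded on finite time intervals by Girsanov's theorem.

The difficulty is that small time steps and low temperatures compete. The discretization adds a weight at rate $\tau^2\operatorname{tr}H^3/48$ in each well, while the wells exchange probability at the exponentially small rate $\lambda$. A step can resolve the motion within every well and still exceed the threshold (6) by a large factor. Reducing such a step then changes little, so the error looks intrinsic. This effect concerns typical paths, and is distinct from the preference of minimizers for points where $\Delta V$ is large [14].

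The results have limits. They are asymptotic, and they assume that the derivatives of $V$ are bounded. They concern the target measure rather than the convergence of any particular sampler. We have not determined the law of $B$ at the single coexistence point $(p,\kappa)=(0,1)$.
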